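\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
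\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp norm bounds in arbitrary representations]{Sharp norm bounds for complex Lie algebras in arbitrary representations, and the complex sectional curvature of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10; Secondary 15A45, 15A60, 53C35}

\begin{abstract}
Fox's extension of the B\"ottcher--Wenzel inequality determines the norm of the adjoint representation of a complex simple Lie algebra. Here the norm is determined for every unitary representation $\rho$ of every compact Lie algebra, with any invariant inner product. On the complexified Lie algebra, the optimal constant in $\|\rho(x)\|^2\le c|x|^2$ is the largest of the numbers $(\nu,\nu)$ and $(\nu,\alpha)$, with $\nu$ a weight and $\alpha$ a root. For simple Lie algebras the extremal elements are classified, and complexification is found to increase the norm for exactly four kinds of irreducible representation. The maximal complex sectional curvature of any symmetric space of compact type is shown to equal its maximal sectional curvature, which answers a question of Fox. Finally, the commutator inequality itself is strengthened by a remainder term, $\tfrac23$ times the squared distance to the long-root subalgebras. For $\sll(n,\C)$, $n\ge3$, the optimal coefficient is shown to be $1$.
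\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The B\"ottcher--Wenzel inequality \cite{BW} states that $\|XY-YX\|_F^2\le 2\|X\|_F^2\|Y\|_F^2$ for complex square matrices, where $\|\cdot\|_F$ is the Frobenius norm. Fox \cite{Fox} recently extended it to all complex simple Lie algebras.

To state his result, let $\g_0$ be a compact Lie algebra with an invariant inner product. Let $\g$ be its complexification and $\tau$ the conjugation fixing $\g_0$. Let $(\cdot,\cdot)$ be the complex bilinear extension of the negative of the inner product, and put
\[
x^*=-\tau x,\qquad \ip{x}{y}=(x,y^*),\qquad |x|^2=\ip xx .
\]
When $\g$ is simple, the form is called \emph{normalized} if long roots have squared length $2$. In this case let $G_0$ be the simply connected group with Lie algebra $\g_0$, let $\theta$ be the highest root, and let $\mathcal S$ be the set of $G_0$-conjugates of $\s_\theta=\g_\theta\oplus\C\theta\oplus\g_{-\theta}$. These are the $\tau$-stable long-root subalgebras. For the normalized form, \cite[Theorem 1.1]{Fox} reads
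\begin{equation}\label{eq:fox}
|[x,y]|^2\le 2|x|^2|y|^2,\qquad x,y\in\g,
\end{equation}
with equality for nonzero $x,y$ precisely when they are orthogonal and lie in one $\s\in\mathcal S$. (The squared norm used in \cite{Fox} is $2h^\vee|x|^2$, so the constant there is $1/h^\vee$.)

On $\g_0$, inequality \eqref{eq:fox} follows by diagonalizing $\ad x$. The difficulty lies with the elements that are not normal. The same difficulty arises in every representation, and the main result resolves it in general. Representations are finite-dimensional, and \emph{unitary} means that $\g_0$ acts by skew-Hermitian operators. The operator norm is written $\|\cdot\|$.

\begin{theorem}\label{thm:main}
Let $\g$ be the complexification of a compact Lie algebra with any invariant inner product, and let $\rho$ be a unitary representation. Then
\begin{equation}\label{eq:main}
\max_{0\ne x\in\g}\frac{\|\rho(x)\|^2}{|x|^2}=\max\big\{(\nu,\nu),\ (\nu,\alpha)\big\},
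\end{equation}
where $\nu$ runs over the weights of $\rho$ and $\alpha$ over the roots of $\g$.
\end{theorem}

For the adjoint representation of a simple Lie algebra, \eqref{eq:main} is \eqref{eq:fox}. The maximum over $\g_0$ is $\max(\nu,\nu)$, so Theorem \ref{thm:main} also says exactly when complexification increases the norm. Unlike \cite[Theorem 1.3]{Fox}, which transports \eqref{eq:fox} to commutators in $\rho(\g)$, it concerns the action of $\g$ on the representation space.

The next result is geometric. The complex sectional curvature $K_\C$ of a Riemannian manifold is the extension of the sectional curvature to complex $2$-planes in the complexified tangent spaces \cite{MM}. For compact simple Lie groups, \eqref{eq:fox} says that the two curvatures have the same maximum. Fox asks whether this holds for all irreducible compact symmetric spaces \cite[Section 5.4]{Fox}. The bound that \eqref{eq:fox} supplies is twice the maximal sectional curvature for $SU(2n)/Sp(n)$, $E_6/F_4$, the quaternionic Grassmannians, and the Cayley plane. Recall that a \emph{Helgason sphere} is a maximal totally geodesic submanifold of constant curvature equal to the maximal sectional curvature.

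\begin{theorem}\label{thm:sym}
Let $\kappa$ be the maximal sectional curvature of a Riemannian symmetric space of compact type. Then $K_\C(\sigma)\le\kappa$ for every complex $2$-plane $\sigma$. Equality holds if and only if $\sigma$ lies in the complexified tangent space of a Helgason sphere.
\end{theorem}

For simple Lie algebras, Theorem \ref{thm:main} takes the following more precise form.

\begin{theorem}\label{thm:simple}
Let $\g$ be simple with the normalized form. Let $\rho$ be irreducible and unitary with highest weight $\lambda\ne0$, and put $L=(\lambda,\lambda)$. Then
\begin{equation}\label{eq:simple}
\|\rho(x)\|^2\le\max\{L,1\}\,|x|^2,\qquad x\in\g,
\end{equation}
and the constant is optimal. For $x\ne0$ the equality cases are as follows.
\begin{enumerate}
\item If $L>1$ and $\lambda\ne\theta$, equality holds if and only if $x\in\C\cdot\Ad(G_0)\lambda$.
\item If $\lambda=\theta$, equality holds if and only if $x$ lies in some $\s\in\mathcal S$.
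\item If $L=1$, then $\rho$ is, up to an automorphism of $\g_0$, the complexified isotropy representation of a sphere, $SU(2n)/Sp(n)$, $E_6/F_4$, or $F_4/Spin(9)$. Equality holds if and only if $x$ is the bracket of two vectors in the complexified tangent space of a Helgason sphere.
\item If $L<1$, then $\rho$ is the defining representation of $\sll(n,\C)$ or its dual, the defining representation of $\spp(2n,\C)$, the $7$-dimensional representation of $G_2$, or the spin representation of $\so(7,\C)$. Equality holds if and only if $\rho(x)$ has rank $1$ in the first two cases, and rank $2$ in the last two.
\end{enumerate}
\end{theorem}

The last result strengthens \eqref{eq:fox} itself. Put $d(x)=\min_{\s\in\mathcal S}\dist(x,\s)$.

\begin{theorem}\label{thm:rem}
For $\g$ simple with the normalized form,
\begin{equation}\label{eq:rem}
|[x,y]|^2\le\Big(2|x|^2-\tfrac23\,d(x)^2\Big)|y|^2,\qquad x,y\in\g .
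\end{equation}
For $\g=\sll(n,\C)$, $n\ge3$, the coefficient $\tfrac23$ can be replaced by $1$, and by no larger number.
\end{theorem}

Thus the best coefficient valid for all $\g$ at once lies in $[\tfrac23,1]$. Its exact value is not determined here.

The proofs do not use \eqref{eq:fox} or the Nahm algebra of \cite{Fox}. Theorems \ref{thm:sym} and \ref{thm:rem} rest on the largest eigenvalue of the Casimir operator on a tensor square, which is familiar from Kostant's equations for the highest weight orbit \cite{Lich}. Geometrically, this amounts to letting the curvature act on symmetric tensors, as in \cite{CV,BK}. The polarization that follows is in the spirit of Berger's estimates \cite{Berger}; see \cite{Li} for related implications between curvature conditions. Theorem \ref{thm:simple} uses a maximum principle on the highest weight orbit. As in \cite{Fox}, holomorphy turns a one-sided second order condition into a bound on a modulus. Two devices come from proofs of the B\"ottcher--Wenzel inequality: the even multiplicity of the singular values of $\ad x$ \cite{Lu,GLLZ}, and Audenaert's addition of an anticommutator \cite{Aud}.

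Section \ref{sec:prelim} fixes notation. Theorems \ref{thm:sym}, \ref{thm:rem}, \ref{thm:simple}, and \ref{thm:main} are proved, in this order, in Sections \ref{sec:sym}--\ref{sec:red}. Section \ref{sec:matrix} lists some resulting matrix inequalities.

\section{Preliminaries}\label{sec:prelim}

Hermitian forms are linear in the first argument. Call $x\in\g$ \emph{Hermitian} if $x^*=x$. One has $[x,y]^*=[y^*,x^*]$ and $|x^*|=|x|$. Moreover $\rho(x)^*=\rho(x^*)$ for every unitary $\rho$, in particular for $\ad$.

Fix a $\tau$-stable Cartan subalgebra $\h$ and a decomposition $\g=\n^-\oplus\h\oplus\n^+$. Use $(\cdot,\cdot)$ to identify roots and weights with Hermitian elements of $\h$, and write $x_\alpha$ for the component of $x$ in $\g_\alpha$. If $e\in\g_\alpha$, then $e^*\in\g_{-\alpha}$ and $[e,e^*]=|e|^2\alpha$. Hence a unit highest weight vector $v_\lambda$ satisfies
\begin{equation}\label{eq:tangent}
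|\rho(z)v_\lambda|^2=\sum_{\alpha>0}(\lambda,\alpha)|z_{-\alpha}|^2,\qquad z\in\n^- .
\end{equation}
For irreducible $\rho$ put $L=(\lambda,\lambda)$ and $D=\max_\alpha(\lambda,\alpha)$, with $D=0$ if there are no roots. The weights lie in the convex hull of the Weyl orbit of $\lambda$, so the right side of \eqref{eq:main} is $\max\{L,D\}$. Taking $x=\lambda$, or $x\in\g_{-\alpha}$ in \eqref{eq:tangent}, shows that the left side is at least as large. Only the upper bound therefore needs proof.

Hermitian elements are conjugate into $\h$. Consequently, if $x=a+ib$ with $a,b$ Hermitian, then
\begin{equation}\label{eq:real}
\|\rho(a)\|^2+\|\rho(b)\|^2\le L\big(|a|^2+|b|^2\big)=L|x|^2 .
\end{equation}
For $\g$ simple with the normalized form, $\|\rho(x)\|_F^2=\ell_\rho|x|^2$, where $\ell_\rho=\frac12\sum_\nu(\nu,\theta)^2$ is the Dynkin index. The sum is over the weights with multiplicity.

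Two facts of linear algebra are used \cite[Section 4.4]{HJ}.
\begin{enumerate}
\item[(T)] A symmetric bilinear form on a Hermitian space is diagonal in some orthonormal basis. In particular, its norm is the maximum of the modulus of its quadratic form on unit vectors.
\item[(Y)] The nonzero singular values of a complex skew-symmetric matrix have even multiplicity.
\end{enumerate}
Fact (Y) applies to $\ad x$, whose matrix in an orthonormal basis of Hermitian elements is skew-symmetric.

Let $\{k_a\}$ be such a basis. For a unitary representation $\rho$ on $V$, let $\Omega=\sum_a\rho(k_a)\otimes\rho(k_a)$ on $V\otimes V$.

\begin{lemma}\label{lem:casimir}
If $\Lambda$ is the largest squared length of a weight of $V$, then $\Omega\le\Lambda$.
\end{lemma}

\begin{proof}
Let $2\delta$ be the sum of the positive roots, and put $c(\nu)=(\nu,\nu+2\delta)$. On a summand of highest weight $\nu$ in $V_\lambda\otimes V_{\lambda'}$, the operator $\Omega$ is the scalar
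\begin{equation}\label{eq:scalar}
\tfrac12\big(c(\nu)-c(\lambda)-c(\lambda')\big).
\end{equation}
Since $\lambda+\lambda'-\nu$ is a sum of positive roots,
$c(\lambda+\lambda')-c(\nu)=(\lambda+\lambda'-\nu,\lambda+\lambda'+\nu+2\delta)\ge0$.
So \eqref{eq:scalar} is at most $(\lambda,\lambda')\le\Lambda$.
\end{proof}

\section{Symmetric spaces and the proof of Theorem \ref{thm:sym}}\label{sec:sym}

\begin{lemma}\label{lem:key}
Let $\uu$ be a compact Lie algebra with an invariant inner product. Let $\kk,\p\subset\uu\otimes\C$ be $*$-stable subspaces with $[\kk,\kk]\subset\kk$, $[\kk,\p]\subset\p$, and $[\p,\p]\subset\kk$. Let $\Lambda$ be the largest squared length of a weight of $\kk$ on $\p$. If $x,y\in\p$ and $(x,y)=0$, then
\begin{equation}\label{eq:key}
3|[x,y]|^2\le\Lambda|x|^2|y|^2+|[x,y]|^2+|[x^*,y]|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Form $\Omega$ for the action of $\kk$ on $\p$. By invariance of the bilinear form, for $u,y,v,w\in\p$,
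\[
\ip{\Omega(u\otimes y)}{v\otimes w}=\sum_a(k_a,[u,v^*])(k_a,[y,w^*])=([u,v^*],[y,w^*]).
\]
Taking $u=x^*$ gives
\begin{align*}
\ip{\Omega(x^*\otimes y)}{y\otimes x^*}&=([x^*,y^*],[y,x])=|[x,y]|^2,\\
\ip{\Omega(x^*\otimes y)}{x^*\otimes y}&=\ip{[[x^*,x],y]}{y}=|[x,y]|^2-|[x^*,y]|^2 .
\end{align*}
Put $t=x^*\otimes y+y\otimes x^*$. Then $\ip{\Omega t}{t}=4|[x,y]|^2-2|[x^*,y]|^2$. Also $|t|^2=2|x|^2|y|^2$, because $\ip{y}{x^*}=(x,y)=0$. Lemma \ref{lem:casimir} yields $2|[x,y]|^2-|[x^*,y]|^2\le\Lambda|x|^2|y|^2$, which is \eqref{eq:key}.
\end{proof}

Let $\uu=\kk_0\oplus\p_0$ be the Cartan decomposition of a symmetric space of compact type, with complexified summands $\kk$ and $\p$. The metric on $\p_0$ is the restriction of an invariant inner product on $\uu$. From $R(u,v)w=-[[u,v],w]$ it follows that $K_\C(\sigma)=|[x,y]|^2$ for any orthonormal basis $x,y$ of $\sigma\subset\p$.

For a unit vector $u\in\p_0$, the eigenvalues of $-\ad(u)^2$ on $\p_0$ are at most $\kappa$. Suppose that $\kappa$ is one of them, and let $\m(u)$ be the sum of $\R u$ and the corresponding eigenspace. Choose a maximal abelian subspace of $\p_0$ containing $u$. The nonzero eigenvalues have the form $\beta(u)^2\le|\beta|^2\le\kappa$, with $\beta$ a restricted root. Hence $u$ is proportional to a longest restricted root $\beta$, and $\m(u)=\R\beta\oplus\p_\beta$.

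By \cite[Chapter VII, Theorem 11.1 and its proof]{Helgason}, these subspaces are the tangent spaces of the Helgason spheres. In particular $\m(u)$ has constant curvature $\kappa$. So $\m(u)\subset\m(v)$ for each unit vector $v\in\m(u)$, and by symmetry
\begin{equation}\label{eq:helg}
\m(v)=\m(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
First, $\Lambda\le\kappa$. Indeed, let $e=a+ib$, with $a,b\in\p_0$, be a unit weight vector of weight $\nu$. The projection of $[e,e^*]=2i[a,b]$ on the Cartan subalgebra of $\kk$ is $\nu$. Therefore
\[
(\nu,\nu)\le4|[a,b]|^2\le4\kappa|a|^2|b|^2\le\kappa .
\]

By (T), a complex plane $\sigma$ has an orthonormal basis $x,y$ with $(x,y)=0$. Write $x=a+ib$ and $y=a'+ib'$ with $a,b,a',b'\in\p_0$. After changing phases, $a\ne0$ and $a'\ne0$. By the parallelogram law and \eqref{eq:key},
\begin{equation}\label{eq:four}
3K_\C(\sigma)\le\Lambda+2\big(|[a,a']|^2+|[a,b']|^2+|[b,a']|^2+|[b,b']|^2\big)\le\Lambda+2\kappa\le3\kappa .
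\end{equation}
This proves the inequality. Applied to a real plane of curvature $\kappa$, it also shows that
\begin{equation}\label{eq:Lambda}
\kappa=\Lambda .
\end{equation}

If $K_\C(\sigma)=\kappa$, then $|[u,u']|^2=\kappa|u|^2|u'|^2$ for each of the four pairs in \eqref{eq:four}. Thus $a,b\in\m(a'/|a'|)$ and $a',b'\in\m(a/|a|)$. These two subspaces coincide by \eqref{eq:helg}, so $\sigma$ lies in their complexification. Conversely, a totally geodesic submanifold of constant curvature $\kappa$ has $K_\C=\kappa$ on all its complex planes.
\end{proof}

\section{The remainder term and the proof of Theorem \ref{thm:rem}}\label{sec:rem}

In this section $\g$ is simple with the normalized form. Put $Q(x)=\ad(x^*)\ad(x)$ and $T(x)=\frac12(Q(x)+Q(x^*))$.

\begin{lemma}\label{lem:T}
Every eigenvalue of $T(x)$ is at most $2|x|^2-d(x)^2$.
\end{lemma}

\begin{proof}
Since $(Q(x)y)^*=Q(x^*)y^*$, the operator $T(x)$ commutes with $*$. So each eigenvalue $t$ has a Hermitian eigenvector $u\ne0$. Conjugating $x$ and $u$ by $G_0$, assume that $u\in\h$ is dominant. Then $(\theta,u)>0$ and $|(\alpha,u)|\le(\theta,u)$ for all roots $\alpha$. Now
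\[
\ip{Q(x)u}{\theta}=\ip{[x,u]}{[x,\theta]}=\sum_\alpha(\alpha,u)(\alpha,\theta)|x_\alpha|^2 ,
\]
and the sum is unchanged when $x$ is replaced by $x^*$. Hence it equals $t(\theta,u)$. As $|(\alpha,\theta)|\le1$ for $\alpha\ne\pm\theta$,
\[
t\le 2|x_\theta|^2+2|x_{-\theta}|^2+\sum_{\alpha\neq\pm\theta}|x_\alpha|^2\le2|x|^2-\dist(x,\s_\theta)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
Let $x\ne0$. By (Y), the top eigenspace of $Q(x)$ has dimension at least two, so it contains a unit vector $y$ with $(x,y)=0$. Apply Lemma \ref{lem:key} with $\kk=\p=\g$ and $\Lambda=2$, and then Lemma \ref{lem:T}:
\[
3\|\ad x\|^2\le2|x|^2+2\ip{T(x)y}{y}\le6|x|^2-2d(x)^2 .
\]
This is \eqref{eq:rem}.

Now let $\g=\sll(n,\C)$, $n\ge3$, so that $|\cdot|$ is the Frobenius norm. The members of $\mathcal S$ are the algebras $\s_\Pi$ of trace-free matrices $Z=\Pi Z\Pi$, where $\Pi$ is an orthogonal projection of rank two. The projection $X_\Pi$ of $X$ on $\s_\Pi$ satisfies
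\begin{equation}\label{eq:XPi}
|X_\Pi|^2=\|\Pi X\Pi\|_F^2-\tfrac12|\tr\Pi X|^2 .
\end{equation}

For $z\in\C$ put $Z=X-zI$ and $B_z=Z^*Z+ZZ^*$. Expanding both sides verifies Audenaert's identity \cite{Aud},
\[
\|[X,Y]\|_F^2+\|Z^*Y+YZ^*\|_F^2=\tr B_z(Y^*Y+YY^*).
\]
Thus, on all $n\times n$ matrices, $Q(X)$ is dominated by the operator $Y\mapsto B_zY+YB_z$. The eigenvalues of this operator are $b_j+b_k$, where $b_1\ge b_2\ge\cdots$ are those of $B_z$. Its second largest eigenvalue is $b_1+b_2$, so (Y) gives
\begin{equation}\label{eq:b12}
\|\ad X\|^2\le b_1+b_2=\max_\Pi\big(\tr\Pi B_0-4\re(\bar z\tr\Pi X)+4|z|^2\big).
\end{equation}

By a theorem of Au-Yeung and Tsing \cite{AT}, for $n\ge3$ the image of a unitary conjugacy class of Hermitian $n\times n$ matrices under a real linear map to $\R^3$ is convex. Hence
\[
\mathcal W=\{(\tr\Pi B_0,\tr\Pi X)\}\subset\R\times\C
\]
is convex and compact. Let $(\beta_0,w_0)$ maximize $\beta-|w|^2$ on $\mathcal W$, and let $\Pi$ be a corresponding projection. The first order condition says that
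\[
\beta-2\re(\bar w_0w)+|w_0|^2\le\beta_0-|w_0|^2\qquad\text{for all }(\beta,w)\in\mathcal W .
\]
Take $z=w_0/2$ in \eqref{eq:b12} and use \eqref{eq:XPi}:
\begin{align*}
\|\ad X\|^2\le\beta_0-|w_0|^2&=2|X_\Pi|^2+\|\Pi X(I-\Pi)\|_F^2+\|(I-\Pi)X\Pi\|_F^2\\
&\le|X|^2+|X_\Pi|^2\le2|X|^2-d(X)^2 .
\end{align*}

For optimality, take $X=E_{12}+E_{23}$ and $Y=E_{11}-2E_{22}+E_{33}$. Then $|X|^2=2$ and $|[X,Y]|^2=3|Y|^2$. It suffices to show that $d(X)^2\ge1$, that is, that $|X_\Pi|^2\le1$ for every $\Pi$.

Suppose first that the range of $\Pi$ lies in $\C^3$, with unit normal $v\in\C^3$. By \eqref{eq:XPi},
\[
|X_\Pi|^2=2-|Xv|^2-|X^*v|^2+\tfrac12|\ip{Xv}{v}|^2=1-|v_2|^2+\tfrac12|\bar v_1v_2+\bar v_2v_3|^2\le1 .
\]
In general, the range of $\Pi$ has an orthonormal basis whose projections on $\C^3$ are $\sqrt{p_1}\,u_1$ and $\sqrt{p_2}\,u_2$, with $u_1,u_2$ orthonormal and $p_j\in[0,1]$. With $A_{jk}=\ip{Xu_k}{u_j}$,
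\[
|X_\Pi|^2=p_1p_2\big(|A_{12}|^2+|A_{21}|^2\big)+\tfrac12|p_1A_{11}-p_2A_{22}|^2 .
\]
This is convex in each $p_j$. It is at most $1$ at $(p_1,p_2)=(1,1)$ by the first case, and at most $\frac12\|X\|^2=\frac12$ at the other vertices of the square.
\end{proof}

\section{Simple Lie algebras and the proof of Theorem \ref{thm:simple}}\label{sec:simple}

Let $\g$ be simple with the normalized form, and let $\rho$ be irreducible on $V$ with highest weight $\lambda\ne0$. Here $D=(\lambda,\theta)$ is a positive integer. Put $\gamma=\frac12(1+\sqrt2)=1.207\ldots$.

\begin{lemma}\label{lem:max}
Every $x\in\g$ has a $G_0$-conjugate $x_-+x_0+x_+\in\n^-\oplus\h\oplus\n^+$ such that
\[
\|\rho(x)\|^2\le|(\lambda,x_0)|^2+\gamma D\big(|x_-|^2+|x_+|^2\big).
\]
\end{lemma}

\begin{proof}
Omit $\rho$ from the notation. Let $v\ne0$ satisfy $x^*xv=\|x\|^2v$. The orbit $G_0v_\lambda$ spans $V$, so $|\ip{kv_\lambda}{v}|$ has a positive maximum over $k\in G_0$. After conjugating $x$, translating $v$, and rescaling $v$, assume that the maximum is attained at $k=1$ and that $\ip{v_\lambda}{v}=1$.

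By the Iwasawa decomposition, for $g$ in the complexification of $G_0$ the vector $gv_\lambda$ is a multiple of a vector in $G_0v_\lambda$. Hence $|\ip{gv_\lambda}{v}|\le|gv_\lambda|$. Taking $g=\exp(tz)$ with $z\in\n^-$ and $t\in\C$ gives
\[
\big|1+t\ip{zv_\lambda}{v}+\tfrac12t^2\ip{z^2v_\lambda}{v}\big|^2\le1+|t|^2|zv_\lambda|^2+O(|t|^3).
\]
The phase of $t$ is arbitrary, so
\begin{equation}\label{eq:conditions}
\ip{zv_\lambda}{v}=0,\qquad|\ip{z^2v_\lambda}{v}|\le|zv_\lambda|^2\qquad\text{for all }z\in\n^- .
\end{equation}
The first condition shows that the bilinear form $S(z,z')=\ip{zz'v_\lambda}{v}$ on $\n^-$ is symmetric. Polarizing the second, and replacing $(z,z')$ by $(\sqrt r\,z,z'/\sqrt r)$, gives
\begin{equation}\label{eq:S}
|S(z,z')|\le\tfrac12\big(r|zv_\lambda|^2+r^{-1}|z'v_\lambda|^2\big),\qquad r>0 .
\end{equation}

Write $x=x_-+x_0+x_+$. Then $xv_\lambda=(\lambda,x_0)v_\lambda+x_-v_\lambda$. The element $x_0^*+x_-^*$ lies in $\h\oplus\n^+$, so it preserves the space $\g v_\lambda=\C v_\lambda\oplus\n^-v_\lambda$. It follows that
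\[
x^*xv_\lambda\equiv\big(|(\lambda,x_0)|^2+|x_-v_\lambda|^2\big)v_\lambda+x_+^*x_-v_\lambda\pmod{\n^-v_\lambda}.
\]
Pair this with $v$, and use \eqref{eq:conditions} and \eqref{eq:S} with $r=1+\sqrt2$:
\begin{align*}
\|x\|^2=\ip{x^*xv_\lambda}{v}&=|(\lambda,x_0)|^2+|x_-v_\lambda|^2+S(x_+^*,x_-)\\
&\le|(\lambda,x_0)|^2+\gamma\big(|x_-v_\lambda|^2+|x_+^*v_\lambda|^2\big).
\end{align*}
Now apply \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By the Cauchy--Schwarz inequality, $L\ge D^2/2$. So $\max\{L,D\}=\max\{L,1\}$, and optimality was shown in Section \ref{sec:prelim}.

If $L>\gamma D$, Lemma \ref{lem:max} gives
\[
\|\rho(x)\|^2\le L|x|^2-(L-\gamma D)\dist\big(x,\C\cdot\Ad(G_0)\lambda\big)^2 .
\]
This proves \eqref{eq:simple} and the equality case (1) for such $\lambda$.

The condition $L>\gamma D$ holds whenever $D\ge3$. If $D=2$ and $\lambda\ne\theta$, then $\nu=\lambda-\theta$ is a nonzero integral weight orthogonal to $\theta$. Since the long roots span $\h$, one of them satisfies $|(\nu,\alpha)|\ge1$. Hence $(\nu,\nu)\ge\frac12$ and $L\ge\frac52>2\gamma$.

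If $\lambda=\theta$, Theorem \ref{thm:rem} gives \eqref{eq:simple} and shows that equality forces $d(x)=0$. Conversely, a nonzero $x\in\s\in\mathcal S$ gives equality: $Q(x)$ on $\s$ has trace $4|x|^2$ and rank $2$.

There remain the weights with $D=1$. In the numbering of \cite{Bourbaki}, they and their squared lengths are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
A_{n-1}&B_n\ (n\ge3)&C_n\ (n\ge2)&D_n\ (n\ge4)&E_6&E_7&F_4&G_2\\\hline
\varpi_k&\varpi_1;\ \varpi_n&\varpi_k&\varpi_1;\ \varpi_{n-1},\varpi_n&\varpi_1,\varpi_6&\varpi_7&\varpi_4&\varpi_1\\
k(n-k)/n&1;\ n/4&k/2&1;\ n/4&4/3&3/2&1&2/3
\end{array}
\]
Those with $L\le\gamma$ fall into three groups.

\emph{The case $L<1$.} These are the representations listed in (4). The defining representations of $\sll(n,\C)$ and $\spp(2n,\C)$ have $\ell_\rho=1$, so $\|\rho(x)\|^2\le\|\rho(x)\|_F^2=|x|^2$, with equality exactly in rank one. The other two are orthogonal with $\ell_\rho=2$. For them (Y) gives $\|\rho(x)\|^2\le\frac12\|\rho(x)\|_F^2=|x|^2$, with equality exactly in rank two.

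\emph{The case $L=1$.} Up to automorphisms, these are the vector representations of $\so(n,\C)$, $n\ge5$, the representations $\varpi_2$ of $C_n$, the $26$-dimensional representation of $F_4$, and the spin representation of $B_4$. Each is the complexified isotropy representation of $\kk=\g$ on $\p=V$ for the corresponding space in (3). Scale the inner product of $\uu$ so that its restriction to $\kk$ is normalized. Then $\kappa=1$ by \eqref{eq:Lambda}. For unit vectors $v,w\in\p$, Theorem \ref{thm:sym} gives
\[
|\ip{[x,v]}{w}|=|\ip{x}{[w,v^*]}|\le|x|\,|[w,v^*]|\le|x| .
\]
Equality requires exactly that $x\in\C[w,v^*]$ and that $w,v^*$ be an orthonormal basis of a plane with $K_\C=\kappa$. This gives (3).

\emph{The case $1<L\le\gamma$.} Only $V=\bigwedge^2\C^5$ and its dual occur, with $L=\frac65$. It suffices to treat the first. Here $\bigwedge^2V$ is irreducible with highest weight $2\varpi_2-\alpha_2$, and by \eqref{eq:scalar} $\Omega$ acts on it as $L-2$.

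For unit vectors $v,w$ put $t_\pm=\frac12(v\otimes w\pm w\otimes v)$, so that $|t_\pm|^2=\frac12(1\pm|\ip vw|^2)$. By Lemma \ref{lem:casimir},
\[
\sum_a|\ip{\rho(k_a)v}{w}|^2=\ip{\Omega t_+}{t_+}-\ip{\Omega t_-}{t_-}\le1+(L-1)|\ip vw|^2\le L .
\]
The Cauchy--Schwarz inequality now gives $|\ip{\rho(x)v}{w}|^2\le L|x|^2$. Equality forces $w\in\C v$, and then forces $x$ to be a multiple of the Hermitian element $\sum_a\ip{\rho(k_a)v}{v}k_a$. Conjugating this element into $\h$ shows that it is proportional to a weight of squared length $L$, that is, to a Weyl conjugate of $\lambda$. This completes the proof of (1).
\end{proof}

\section{Reductive Lie algebras and the proof of Theorem \ref{thm:main}}\label{sec:red}

Passing from simple to reductive Lie algebras requires a stronger inequality for the four kinds of representation with $L<1$.

\begin{lemma}\label{lem:tensor}
Let $\rho$ be as in Theorem \ref{thm:simple}(4), and put $l=(\lambda,\lambda)<1$. If $B$ and $C$ are Hermitian operators on a finite-dimensional Hilbert space, then
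\[
\|\rho(x)\otimes I+I\otimes(B+iC)\|^2\le|x|^2+\frac{\|B\|^2+\|C\|^2}{1-l}.
\]
\end{lemma}

\begin{proof}
The left side is convex in $(B,C)$. So it suffices to treat $B=bS$ and $C=cS'$, with $b,c\ge0$ and $S,S'$ Hermitian and unitary. If $u$ is an eigenvector of $SS'$, then the span of $u$ and $Su$ is invariant under $S$ and $S'$. The space is therefore an orthogonal sum of irreducible invariant subspaces of dimension one or two. On those of dimension two, $S$ and $S'$ are trace-free. On those of dimension one, $B+iC$ is a scalar $z$, which is a direct summand of $\operatorname{diag}(z,-z)$. Hence it is enough to prove that
\begin{equation}\label{eq:qubit}
\|Z\|^2\le|x|^2+\frac{\|Y\|_F^2}{2(1-l)},\qquad\text{where }Z=X\otimes I+I\otimes Y,\quad X=\rho(x),\quad Y\in\sll(2,\C).
\end{equation}

\emph{The case of $\spp(2n,\C)$, where $l=\frac12$.} Put $Z'=X^*\otimes I-I\otimes Y^*$. Then
\[
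Z^*Z+Z'^*Z'=(X^*X+XX^*)\otimes I+I\otimes(Y^*Y+YY^*).
\]
The first term is at most $2l|x|^2=|x|^2$ by \eqref{eq:real}. The second is the scalar $\|Y\|_F^2$.

\emph{The case of $\sll(n,\C)$, where $l=1-\frac1n$.} Let $v,w\in\C^n\otimes\C^2$ be unit vectors and put $c=\ip vw$. Let $C_1$ and $C_2$ be the partial traces of $vw^*$, acting on $\C^n$ and $\C^2$. Then $\ip{Zv}{w}=\tr XC_1+\tr YC_2$. Only the trace-free parts of the $C_j$ contribute, so
\begin{equation}\label{eq:partial}
|\ip{Zv}{w}|^2\le\Big(|x|^2+\tfrac n2\|Y\|_F^2\Big)\Big(\|C_1\|_F^2+\tfrac2n\big(\|C_2\|_F^2-|c|^2\big)\Big).
\end{equation}
On $(\C^n\otimes\C^2)^{\otimes2}$, let $F_1$ exchange the two copies of $\C^n$, and let $F_2$ exchange the two copies of $\C^2$. Evaluating $(I-F_1)(I-F_2)\ge0$ on $v\otimes w$ gives $\|C_2\|_F^2-|c|^2\le1-\|C_1\|_F^2$. Since $\|C_1\|_F\le1$ and $n\ge2$, the last factor in \eqref{eq:partial} is at most $1$.

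\emph{The cases of $G_2$ and $\so(7,\C)$.} Here $(N,l)=(7,\frac23)$ or $(8,\frac34)$, and $\g_0\subset\so(N)=\bigwedge^2\R^N$. The inclusion is isometric because $\ell_\rho=2$. Let $\pi$ be the orthogonal projection on $\g_0$, extended complex linearly.

The groups $G_2$ and $Spin(7)$ act transitively on orthonormal pairs in $\R^N$. So $|\pi(a\wedge b)|^2$ is constant on such pairs, and taking the trace shows that the constant is $\dim\g/\binom N2=l$. A symmetric bilinear form on $\bigwedge^2\R^N$ whose quadratic form vanishes on decomposable bivectors is a $4$-form. Hence $\pi=l\cdot\mathrm{id}+\psi$ for some $4$-form $\psi$. For orthonormal $a_1,\dots,a_4\in\R^N$,
\[
2l\pm2\psi(a_1,a_2,a_3,a_4)=|\pi(a_1\wedge a_2\pm a_3\wedge a_4)|^2\le2 .
\]
Thus $|\psi(\xi)|\le(1-l)|\xi|$ for every real decomposable $4$-vector $\xi$.

Let $u_1,u_2\in\C^N$ be orthonormal. Put $A_{jk}=u_j\cdot u_k$, using the bilinear dot product, and $r_j=|A_{j1}|^2+|A_{j2}|^2$. The $4$-vector $u_1\wedge u_2\wedge\bar u_1\wedge\bar u_2$ is real and decomposable. Its squared norm is the Gram determinant $\det(I-AA^*)\le(1-r_1)(1-r_2)$. Therefore
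\begin{equation}\label{eq:pi}
|\pi(u_1\wedge u_2)|^2\le l+(1-l)\sqrt{(1-r_1)(1-r_2)} .
\end{equation}

Write elements of $\C^N\otimes\C^2$ as pairs $v=(v_1,v_2)$. The symplectic form $\omega(v,v')=v_1\cdot v_2'-v_2\cdot v_1'$ has a unitary matrix, and $\omega(Zv,v')$ is symmetric. By (T), $\|Z\|=|\omega(Zv,v)|$ for some unit vector $v$. After a change of basis in $SU(2)$, assume that $v_j=\sqrt{p_j}\,u_j$, with $u_1,u_2$ orthonormal and $p_1+p_2=1$. Then
\[
\|Z\|\le2\sqrt{p_1p_2}\,|\pi(u_1\wedge u_2)|\,|x|+\Big(\sum_{j,k}p_jp_k|A_{jk}|^2\Big)^{1/2}\|Y\|_F .
\]
The inner sum is at most $p_1^2r_1+p_2^2r_2$. By the Cauchy--Schwarz inequality and \eqref{eq:pi}, $\|Z\|^2$ is at most the right side of \eqref{eq:qubit} multiplied by
\begin{align*}
4lp_1p_2&+2(1-l)\Big(2p_1p_2\sqrt{(1-r_1)(1-r_2)}+p_1^2r_1+p_2^2r_2\Big)\\
&\le4lp_1p_2+2(1-l)(p_1^2+p_2^2)=2(1-l)+4(2l-1)p_1p_2\le1 .\qedhere
\end{align*}
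\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides of \eqref{eq:main} are maxima over the irreducible summands, so assume that $\rho$ is irreducible. The Lie algebra $\g$ is the orthogonal sum of its center and its simple ideals; call these summands $\g_j$. The representation is a tensor product of irreducible representations of the $\g_j$. Their highest weights have squared lengths $L_j$ with $\sum_jL_j=L$.

Fix unit vectors $v,w$, and let $m_j$ be the norm of the linear functional $x\mapsto\ip{\rho(x)v}{w}$ on $\g_j$. It must be shown that $\sum_jm_j^2\le\max\{L,D\}$. This is clear if $m_j^2\le L_j$ for all $j$.

Suppose instead that $m_1^2>L_1$. The center acts by scalars, so $\g_1$ is simple. Multiplying the inner product by a constant changes both sides of \eqref{eq:main} in the same way, so assume that it is normalized on $\g_1$. By Theorem \ref{thm:simple}, $l=L_1<1$ and $m_1^2\le1$. In particular $D\ge1$. Write
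\[
m_1^2=l+t(1-l),\qquad0<t\le1 .
\]
Put $\g'=\bigoplus_{j\ne1}\g_j$, $L'=L-l$, and $m'^2=\sum_{j\ne1}m_j^2$. If $L'=0$, then $m'=0$ and the proof is complete. Otherwise Lemma \ref{lem:tensor} and \eqref{eq:real} give
\[
|\ip{\rho(x+y)v}{w}|^2\le|x|^2+\frac{L'}{1-l}|y|^2,\qquad x\in\g_1,\ y\in\g' .
\]
In terms of the dual norm, this says that $m_1^2+(1-l)m'^2/L'\le1$, that is, $m'^2\le(1-t)L'$. Consequently
\[
m_1^2+m'^2\le t+(1-t)L\le\max\{L,D\}.\qedhere
\]
\end{proof}

\section{Matrix inequalities}\label{sec:matrix}

The normalized form is $\tr XY$ on $\sll(n,\C)$, and $\frac12\tr XY$ on $\so(n,\C)$ for $n\ge5$. Inserting the relevant highest weights in Theorem \ref{thm:main} gives the following.

\begin{corollary}
The inequalities below hold with optimal constants.
\begin{enumerate}
\item If $X\in\sll(n,\C)$ acts as a derivation on $\bigwedge^k\C^n$, $1\le k<n$, then its squared operator norm is at most $\max\{1,k(n-k)/n\}\|X\|_F^2$. On $S^k\C^n$, $k\ge2$, the constant is $k^2(n-1)/n$.
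\item If $\Gamma_1,\dots,\Gamma_n$, $n\ge5$, are anticommuting Hermitian unitary matrices and $X$ is complex skew-symmetric, then
\[
\Big\|\sum_{j,k}X_{jk}\Gamma_j\Gamma_k\Big\|^2\le2\max\{4,\lfloor n/2\rfloor\}\|X\|_F^2 .
\]
\item If $X_j\in\sll(n_j,\C)$ for $1\le j\le r$, where $r\ge2$ and all $n_j\ge2$, then
\[
\Big\|\sum_jI\otimes\cdots\otimes X_j\otimes\cdots\otimes I\Big\|^2\le\sum_j\Big(1-\frac1{n_j}\Big)\cdot\sum_j\|X_j\|_F^2 .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For the smallest representations of $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$, the constants in \eqref{eq:simple} are $1$, $1$, $\frac43$, $\frac32$, and $2$. Bounding the operator norm by the Frobenius norm would give only the Dynkin indices $2$, $6$, $6$, $12$, and $60$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AT} Y.-H. Au-Yeung and N.-K. Tsing, \emph{An extension of the Hausdorff--Toeplitz theorem on the numerical range}, Proc. Amer. Math. Soc. \textbf{89} (1983), 215--218.
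\bibitem{Aud} K. M. R. Audenaert, \emph{Variance bounds, with an application to norm bounds for commutators}, Linear Algebra Appl. \textbf{432} (2010), 1126--1143.
\bibitem{Berger} M. Berger, \emph{Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees}, Bull. Soc. Math. France \textbf{88} (1960), 57--71.
\bibitem{BW} A. B\"ottcher and D. Wenzel, \emph{The Frobenius norm and the commutator}, Linear Algebra Appl. \textbf{429} (2008), 1864--1885.
\bibitem{Bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.
\bibitem{BK} J.-P. Bourguignon and H. Karcher, \emph{Curvature operators: pinching estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 71--92.
\bibitem{CV} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. (2) \textbf{71} (1960), 472--507.
\bibitem{Fox} D. J. F. Fox, \emph{Sharp commutator bounds on complex simple Lie algebras: the B\"ottcher--Wenzel inequality and the comass of the Cartan $3$-form}, arXiv:2610.11800.
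\bibitem{GLLZ} J. Ge, F. Li, Z. Lu, and Y. Zhou, \emph{On some conjectures by Lu and Wenzel}, arXiv:1908.06624.
\bibitem{Helgason} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix analysis}, 2nd ed., Cambridge University Press, 2013.
\bibitem{Li} X. Li, \emph{Manifolds with nonnegative curvature operator of the second kind}, arXiv:2112.08465.
\bibitem{Lich} W. Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. \textbf{84} (1982), 605--608.
\bibitem{Lu} Z. Lu, \emph{Remarks on the B\"ottcher--Wenzel inequality}, arXiv:1106.1827.
\bibitem{MM} M. J. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. (2) \textbf{127} (1988), 199--227.
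\end{thebibliography}

\end{document}
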